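\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Singularity of dense random regular graphs]{A short proof of the exponential singularity bound for dense random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $\lambda\in(0,1/2)$ and let $\lambda(n-1)\le d\le(1-\lambda)(n-1)$. Song, Wang, Yin and Yu proved that, for large $n$, the adjacency matrix of a uniformly random $d$-regular graph on $n$ vertices is singular with probability at most $e^{-cn}$, where $c=c(\lambda)>0$. We give a short, self-contained proof of this theorem. It works with exact linear equations, and needs no nets, least common denominators, inversion of randomness or asymptotic enumeration.
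\end{abstract}

\maketitle

\section{Introduction}
Choose $G_{n,d}$ uniformly at random from the simple $d$-regular graphs with vertex set $[n]$, and write $A_n$ for its adjacency matrix. Throughout, the parameters satisfy
\begin{equation}\label{eq:dense}
 0<\lambda<1/2,\qquad \lambda(n-1)\le d\le(1-\lambda)(n-1),\qquad nd\text{ even}.
\end{equation}

\begin{theorem}\label{thm:main}
Given $\lambda\in(0,1/2)$, one can find positive constants $c_{\ref{thm:main}}$ and $n_{\ref{thm:main}}$, determined by $\lambda$ alone, such that \eqref{eq:dense} and $n\ge n_{\ref{thm:main}}$ imply
\[
 \PP(A_n\text{ is singular})\le e^{-c_{\ref{thm:main}}n}.
\]
\end{theorem}

This theorem is due to Song, Wang, Yin and Yu \cite{SWYY}. Our purpose is to give a simpler proof.

For independent signs, the first exponential singularity bound was obtained by Kahn, Koml\'os and Szemer\'edi \cite{KKS}, who compared a random row with a lazier random vector; see also Tao and Vu \cite{TV06}. The geometric method of Rudelson and Vershynin \cite{RV} later led to Tikhomirov's sharp exponential rate \cite{Tikhomirov}. Hunter, Kwan, Sauermann and Sawhney \cite{HKSS} returned to the method of \cite{KKS} and showed that corank $k$ has probability at most $e^{-ckn}$. Polavarapu \cite{Polavarapu} extended this to general independent entries.

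For symmetric sign matrices, Costello, Tao and Vu \cite{CTV} showed by decoupling that the singularity probability tends to zero. Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS} made the bound exponential by a geometric argument. Recently Liang, Yu and Yu \cite{LYY} found a different proof, which reduces the problem to the corank bound for independent entries. It covers all symmetric matrices whose entries above the diagonal are independent and have atoms bounded away from one.

Random regular digraphs were treated in \cite{Cook,LLTTY,JSS}, and undirected graphs of fixed degree in \cite{Huang,Meszaros}. The only earlier proof of Theorem~\ref{thm:main} that we know is that of \cite{SWYY}. It adapts the geometric argument of \cite{CJMS}: the conditional law of the graph is factored into Boolean slices, the slices are replaced by matching walks, and inversion of randomness is combined with a chain of nets.

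We follow the other line of work, and our closest model is \cite{LYY}. From that paper we take the plan of Section~\ref{sec:count}: reveal a few rows that contain an invertible principal block, compare the rest with the off-diagonal auxiliary matrix of \cite{CJMS}, and apply a corank bound to the latter. From \cite[Section~3]{SWYY} we take the choice of two vertices on which a kernel vector differs, and the exclusion of large corank by comparison with a binomial random graph. Three steps appear to be new in this setting.
\begin{enumerate}
\item We find a binomial random graph of independent switchings inside $G_{n,d}$, and remove all other coordinates by a Schur complement. The resulting matrix has many constant entries, so the theorem of \cite{LYY} does not apply to it.
\item We count structured vectors with a deterministic list of linear equations. This replaces the auxiliary sampling and the weighted sums over subspaces in \cite{LYY}.
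\item We prove a form of the relative anticoncentration inequality of \cite{HKSS} by one integration by parts, in place of compressions and the Brunn--Minkowski inequality. This works in every codimension, so no earlier singularity theorem is needed.
\end{enumerate}
No result from the papers above is assumed. Apart from linear algebra, we use Chernoff's bound and the orthogonality of characters.

\subsection{Notation}
The binomial random graph on $[w]$ with edge probability $q$ is $G(w,q)$, and $\Gamma[W]$ is the subgraph of $\Gamma$ induced on $W$. For a graph $\Gamma$, put
\[
 B_\Gamma:=\sum_{ij\in\Gamma}\xi_{ij}(\ee_i\ee_j^T+\ee_j\ee_i^T),
\]
where the sum is over edges, the $\ee_i$ are coordinate vectors, and the $\xi_{ij}$ are independent and uniform on $\{0,1\}$. We write $\PP_\xi$ for probability with $\Gamma$ held fixed.

All matrices are real. We write $v_I$ for the restriction of a vector, $M_{I\times J}$ for a submatrix, and $M_I:=M_{I\times I}$. Vectors are extended by zero when convenient. The corank of a square matrix is the dimension of its kernel, and the empty matrix counts as invertible. We let $\binom{w}{\le k}:=\sum_{j\le k}\binom wj$, and recall that for every $a>0$ there is $\gamma>0$ with $\binom{w}{\le\gamma w}\le e^{aw}$ for all $w$.

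A constant carries the number of the result that provides it. In Sections~\ref{sec:product}, \ref{sec:reduction} and~\ref{sec:final}, $n$ is large in terms of $\lambda$, and all estimates are uniform in $d$.

\section{Proof overview}
The proof passes through the following objects:
\begin{align*}
 A_n&\longrightarrow\text{independent switchings along a graph }\Gamma\\
 &\longrightarrow\text{structured solutions of }(F+B_\Gamma)v=u\\
 &\longrightarrow\text{the corank of a matrix $H$ with independent entries}.
\end{align*}

Group a small proportion of the vertices into pairs. When the edges between two pairs form a perfect matching, they can be exchanged for the other perfect matching without changing any degree. Section~\ref{sec:product} shows that the places where this is possible contain a binomial random graph $\Gamma$. After a change of basis, each exchange alters one entry and its transpose.

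In Section~\ref{sec:reduction}, a Schur complement discards the coordinates that carry no randomness. It leaves a shift $F$ which may depend on $\Gamma$ and whose norm we cannot control. This is harmless, since all later estimates hold for every $F$. Decoupling then reduces the theorem to showing that $v=(F+B_\Gamma)^{-1}u$ is rarely \emph{structured}, meaning that all its coordinates are signed sums of a few of them.

The key observation is in Section~\ref{sec:count}. Once a few rows are revealed, a structured solution is determined by equations from a list of length $N=e^{O(\varepsilon n)}$, with $\varepsilon$ as small as we like. Hence a space of dimension $k$ contains at most $N^k$ candidates. Fourier comparison bounds the probability that a candidate is a solution by the probability that it is annihilated by $H$ and $H^T$. The union bound therefore costs only $N^{2\corank H+1}$. Section~\ref{sec:fourier} shows that $H$ has corank $k\ge1$ with probability at most $e^{-ckn}$, which pays for this cost. Two routine lemmas are proved in the appendix.

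\section{Conditional product structure}\label{sec:product}
Write $G:=G_{n,d}$ and $p:=d/(n-1)\in[\lambda,1-\lambda]$. For a small $\delta>0$ to be chosen, set
\[
 m:=\lfloor\delta n\rfloor,\qquad U:=[2m],\qquad
 P_i:=\{i,i+m\},\qquad b_i:=\ee_i-\ee_{i+m}\quad(i\in[m]).
\]

\begin{theorem}\label{thm:product}
There are $\delta,q\in(0,1/2)$, depending only on $\lambda$, with the following property. On an enlarged probability space there are a graph $\Gamma$ with law $G(m,q)$ and a symmetric matrix $A^0$ such that
\begin{equation}\label{eq:product}
 A_n=A^0+\sum_{ij\in\Gamma}\xi_{ij}(b_ib_j^T+b_jb_i^T),
\end{equation}
where, given $(\Gamma,A^0)$, the $\xi_{ij}$ are independent and uniform on $\{0,1\}$.
\end{theorem}

We need two standard facts, both proved in Appendix~\ref{app}. For the counting inequality behind the first, see also \cite[Section~2.3]{IMMPTZ}; for the second, compare \cite[Lemma~2.3]{LYY}.

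\begin{lemma}\label{lem:transfer}
Every set $\mathcal E$ of graphs on $[n]$ satisfies $\PP(G\in\mathcal E)\le n^{n+2}\,\PP(G(n,p)\in\mathcal E)$.
\end{lemma}

\begin{lemma}\label{lem:principal}
Let $M$ be a symmetric matrix.
\begin{enumerate}
\item[(a)] If the rows indexed by $Z$ form a basis of the row space, then $M_Z$ is invertible and $M_{Z^c}=M_{Z^c\times Z}M_Z^{-1}M_{Z\times Z^c}$.
\item[(b)] If $M$ is invertible, then every index set $I_0$ is contained in a set $I$ such that $M_I$ is invertible and $|I\setminus I_0|=\corank M_{I_0}\le|I_0|$.
\end{enumerate}
\end{lemma}

\subsection{Independent switchings}
We first show that a single adjacency inside $U$ can be changed at constant cost, using the switching method \cite{McKay}. For a graph $K$ on $U$, let $\pi(K):=\PP(G[U]=K)$.

\begin{lemma}\label{lem:local}
Let $\eta:=\lambda^3/100$. If $\delta$ is small enough in terms of $\lambda$, then $\pi(K')\ge\eta\,\pi(K)>0$ whenever $K$ and $K'$ differ in exactly one pair of vertices.
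\end{lemma}

\begin{proof}
Put $k:=\lfloor\lambda n/4\rfloor$. Call a graph on $[n]$ \emph{mixing} if between any two disjoint sets of $k$ vertices there are at least $\lambda k^2/2$ edges and at least $\lambda k^2/2$ non-edges. By Chernoff's bound, $G(n,p)$ fails to be mixing with probability at most $2\cdot4^ne^{-\lambda k^2/8}$. By Lemma~\ref{lem:transfer}, $G$ fails to be mixing with probability at most $e^{-\beta n^2}$, for some $\beta=\beta(\lambda)>0$.

Assume $\delta\le\lambda/8$, so that in a $d$-regular graph every vertex has at least $\lambda n/2$ neighbours and at least $\lambda n/2$ non-neighbours outside $U$. Let $K,K'$ differ in the pair $xy$, and take a mixing $d$-regular graph that induces $K$ on $U$. Suppose that $xy$ is an edge. Choose disjoint $k$-sets outside $U$, consisting of non-neighbours of $x$ and of $y$ respectively. They supply at least $\lambda k^2/2$ ordered pairs $(x',y')$ such that $x'y'$ is an edge and $xx',yy'$ are not. Replacing $xy,x'y'$ by $xx',yy'$ gives a $d$-regular graph that induces $K'$ on $U$. If $xy$ is not an edge, the same argument applies with edges and non-edges interchanged.

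The new graph and the pair $(x',y')$ determine the old graph. Hence
\[
 n^2\pi(K')\ge\tfrac12\lambda k^2\bigl(\pi(K)-e^{-\beta n^2}\bigr).
\]
Since $k\ge\lambda n/5$, it follows that
\begin{equation}\label{eq:step}
 \pi(K)\ge2e^{-\beta n^2}\quad\Longrightarrow\quad\pi(K')\ge\eta\,\pi(K).
\end{equation}

It remains to check that the hypothesis of \eqref{eq:step} always holds. The set $U$ contains $L\le2\delta^2n^2$ pairs, so some $K_0$ has $\pi(K_0)\ge2^{-L}$. Choose $\delta$ so small that $(\eta/2)^L\ge2e^{-\beta n^2}$. Any $K$ is reached from $K_0$ by at most $L$ single changes. Applying \eqref{eq:step} successively along these changes gives $\pi(K)\ge(\eta/2)^L\ge2e^{-\beta n^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Take $\delta$ from Lemma~\ref{lem:local} and put $q:=\eta^4/16$. Define a graph $\Gamma^*$ on $[m]$ by joining $i$ and $j$ when the edges of $G$ between $P_i$ and $P_j$ form a perfect matching. There are sixteen possible configurations between $P_i$ and $P_j$, and any two differ in at most four places. By Lemma~\ref{lem:local}, each has conditional probability at least $q$ given the rest of $G[U]$.

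Now list the pairs $ij$ in a fixed order. The conditional probability $p_{ij}$ of $ij\in\Gamma^*$, given the status of the earlier pairs in $\Gamma^*$, is at least $q$. If $ij\in\Gamma^*$, keep it with probability $q/p_{ij}$, using a coin independent of $G$. Whatever happened earlier, each pair is kept with conditional probability exactly $q$. So the graph $\Gamma$ of kept pairs has law $G(m,q)$.

For $ij\in\Gamma$, let $\xi_{ij}:=(A_n)_{ij}$, which records which of the two matchings joins $P_i$ to $P_j$. Define $A^0$ by \eqref{eq:product}. It is the adjacency matrix obtained by switching all these matchings to the position $\xi_{ij}=0$. Given $\Gamma^*$ and the coins, $\Gamma$ is fixed and $G$ is uniform among the $d$-regular graphs with this $\Gamma^*$. Switching the matching at an edge of $\Gamma$ flips one $\xi_{ij}$ and preserves the degrees, $\Gamma^*$ and $A^0$. All values of $(\xi_{ij})_{ij\in\Gamma}$ are therefore equally likely given $\Gamma^*$, the coins and $A^0$.
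\end{proof}

From now on $\delta$, $m$ and $q$ are fixed.

\subsection{A crude corank bound}
For $R\subseteq[m]$, let $Q_R$ be the invertible $n\times n$ matrix obtained from the identity by replacing column $i+m$ with $\ee_i+\ee_{i+m}$ for each $i\in R$. Then
\begin{equation}\label{eq:basis}
 Q_R^Tb_i=\ee_i\qquad(i\in R).
\end{equation}

\begin{lemma}\label{lem:crude}
Let $r:=\lceil n^{2/3}\rceil$. With probability at least $1-e^{-n}$,
\[
 \corank\,(Q_R^TA_nQ_R)_{[n]\setminus R}\le r\qquad\text{for every }R\subseteq[m].
\]
In particular, the case $R=\varnothing$ gives $\corank A_n\le r$.
\end{lemma}

\begin{proof}
Fix $R$, and let $D$ be the displayed matrix formed from $G(n,p)$ in place of $G$. It is the adjacency matrix of the multigraph in which each $P_i$, $i\in R$, is contracted. Its entries on and above the diagonal are independent. Each off-diagonal entry is a nonempty sum of independent Bernoulli$(p)$ variables, so it has no atom larger than $1-\lambda$.

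If $\corank D>r$, then by Lemma~\ref{lem:principal}(a) there is a set $Z$ with $|Z^c|>r$ such that $D_Z$ is invertible and $D_{Z^c}$ equals a fixed function of the rows in $Z$. For each $Z$ this has probability at most $(1-\lambda)^{\binom r2}$. Summing over $R$ and $Z$ and using Lemma~\ref{lem:transfer}, the failure probability for $G$ is at most $n^{n+2}4^n(1-\lambda)^{\binom r2}\le e^{-n}$.
\end{proof}

\section{Reduction to \texorpdfstring{$\Delta_s(\Gamma)$}{structured solutions}}\label{sec:reduction}

\begin{definition}
A vector $v\in\R^W$ is \emph{$s$-structured} if there is $J\subseteq W$ with $|J|\le s$ such that every coordinate of $v$ has the form $\sum_{j\in J}\sigma_jv_j$ with $\sigma\in\{-1,0,1\}^J$. For a graph $\Gamma$ on $W$, let
\[
 \Delta_s(\Gamma):=\sup_{F,\,u}\ \PP_\xi\bigl(F+B_\Gamma\text{ is invertible and }(F+B_\Gamma)^{-1}u\text{ is $s$-structured}\bigr),
\]
where $F$ ranges over all symmetric matrices and $u$ over all nonzero vectors.
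\end{definition}

\begin{theorem}\label{thm:reduction}
There is $c_{\ref{thm:reduction}}=c_{\ref{thm:reduction}}(\lambda)>0$ such that
\[
 \PP(A_n\text{ is singular})\le e^{-c_{\ref{thm:reduction}}n}
 +e^{n^{3/4}}\max_{qm/3\le w\le m}\ \min_{0\le s\le w}
 \Bigl(2^{2-s/2}+\E\,\Delta_s(G(w,q))\Bigr)^{1/4}.
\]
\end{theorem}

The proof goes through a quadratic equation. For a graph $\Gamma$ on $W$, let $\zeta$ be uniform on $\{0,1\}^W$ and independent of $B_\Gamma$, and put
\[
 \Theta(\Gamma):=\sup_{F,\,f,\,\alpha}\ \PP_{\xi,\zeta}\bigl(M:=F+B_\Gamma\text{ is invertible and }(f+\zeta)^TM^{-1}(f+\zeta)=\alpha\bigr),
\]
where $F$ is symmetric, $f\in\R^W$ and $\alpha\in\R$.

\subsection{The Schur complement}

\begin{proposition}\label{prop:schur}
There is $c_{\ref{prop:schur}}=c_{\ref{prop:schur}}(\lambda)>0$ such that
\[
 \PP(A_n\text{ is singular})\le e^{-c_{\ref{prop:schur}}n}+e^{n^{3/4}}\max_{qm/3\le w\le m}\E\,\Theta(G(w,q)).
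\]
\end{proposition}

\begin{proof}
The constant vectors have eigenvalue $d\ne0$, so every nonzero kernel vector has two different coordinates. Let $\mathcal S$ be the event that $\langle b_1,v\rangle\ne0$ for some $v\in\ker A_n$. The law of $G$ is invariant under relabelling, so
\[
 \PP(A_n\text{ is singular})\le n^2\,\PP(\mathcal S).
\]
Take $\Gamma$ from Theorem~\ref{thm:product}, and let $T$ be the neighbourhood of the vertex $1$ in $\Gamma$. Put $R:=T\cup\{1\}$ and $\widehat A:=Q_R^TA_nQ_R$.

Suppose that $\mathcal S$ holds, with witness $v$, and that the conclusion of Lemma~\ref{lem:crude} holds. The vector $Q_R^{-1}v$ lies in $\ker\widehat A$, and by \eqref{eq:basis} its first coordinate is $\langle b_1,v\rangle\ne0$. So the row space of $\widehat A$ has a basis of rows indexed by a set $Z$ with $1\notin Z$. Then $|Z^c|=\corank A_n\le r$, the matrix $\widehat A_Z$ is invertible by Lemma~\ref{lem:principal}(a), and $\widehat A_{Z\cup\{1\}}$ is singular.

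The set $Z\setminus T$ is obtained from $[n]\setminus R$ by deleting at most $r$ indices. Deleting an index raises the corank of a principal submatrix by at most one, so $\corank\widehat A_{Z\setminus T}\le2r$. Lemma~\ref{lem:principal}(b), applied to $\widehat A_Z$, gives a set $I$ with $Z\setminus T\subseteq I\subseteq Z$ and $|I\cap T|\le2r$ such that $\widehat A_I$ is invertible. Put $W:=Z\setminus I$. We have found disjoint sets $I,W\subseteq[n]\setminus\{1\}$ with
\begin{equation}\label{eq:family}
 W\subseteq T,\qquad|T\setminus W|\le3r,\qquad|[n]\setminus(I\cup W)|\le r,
\end{equation}
such that
\begin{equation}\label{eq:event}
 \widehat A_I\text{ and }\widehat A_{I\cup W}\text{ are invertible, and }\widehat A_{I\cup W\cup\{1\}}\text{ is singular}.
\end{equation}

Given $T$, at most $(n+1)^{4r}$ pairs $(I,W)$ satisfy \eqref{eq:family}. Fix one. Condition on $\Gamma$, on $A^0$, and on every $\xi_{ij}$ for which $\{i,j\}\not\subseteq W\cup\{1\}$. By \eqref{eq:product} and \eqref{eq:basis}, $\widehat A$ is now a fixed matrix plus $B_{\Gamma[W\cup\{1\}]}$. In particular, its rows in $I$ are fixed. If $\widehat A_I$ is invertible, its Schur complement in $\widehat A_{I\cup W\cup\{1\}}$ has the form
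\[
 \begin{pmatrix}F+B_{\Gamma[W]}&f+\zeta\\(f+\zeta)^T&\alpha\end{pmatrix},
 \qquad\zeta:=(\xi_{1j})_{j\in W},
\]
with $F,f,\alpha$ fixed. Here $\zeta$ is uniform on $\{0,1\}^W$ because $W\subseteq T$. The event \eqref{eq:event} says that the upper left block is invertible and the whole matrix is singular. Its conditional probability is thus at most $\Theta(\Gamma[W])$.

Given $T$, the graph $\Gamma[W]$ is binomial with edge probability $q$. If $|T|\ge qm/2$, then $|W|\ge qm/3$. Therefore
\[
 \PP(\mathcal S)\le e^{-n}+\PP(|T|<qm/2)+(n+1)^{4r}\max_{qm/3\le w\le m}\E\,\Theta(G(w,q)).
\]
The middle term is exponentially small by Chernoff's bound, and $n^2(n+1)^{4r}\le e^{n^{3/4}}$.
\end{proof}

\subsection{Decoupling}
The next lemma uses the decoupling inequality of \cite{CTV} in the manner of \cite{FJ,CMMM}. The link between concentration and dissociated sets goes back to \cite{TV09}.

\begin{lemma}\label{lem:decouple}
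For every graph $\Gamma$ on $W$ and every integer $0\le s\le|W|$,
\[
 \Theta(\Gamma)^4\le2^{2-s/2}+\Delta_s(\Gamma).
\]
\end{lemma}

\begin{proof}
Fix $F,f,\alpha$ and a set $S\subseteq W$ of size $\lfloor s/2\rfloor$. Write $\zeta=x+y$, with $x$ supported on $S$ and $y$ on $W\setminus S$, and let $x',y'$ be independent copies. For a fixed invertible value of $M=F+B_\Gamma$, let $\psi(x,y):=(f+\zeta)^TM^{-1}(f+\zeta)-\alpha$. The Cauchy--Schwarz inequality, applied first over $y$ and then over $(x,x')$, gives
\begin{align*}
 \PP\bigl(\psi(x,y)=0\bigr)^4
 &\le\PP\bigl(\psi(x,y)=\psi(x',y)=\psi(x,y')=\psi(x',y')=0\bigr)\\
 &\le\PP\bigl(\langle M^{-1}(x-x'),\,y-y'\rangle=0\bigr).
\end{align*}
The second line follows by taking the alternating sum of the four values. By Jensen's inequality, it suffices to bound the probability, over all the variables, that $M$ is invertible and $\langle v,y-y'\rangle=0$, where $v:=M^{-1}(x-x')$.

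The event $x=x'$ has probability $2^{-|S|}$. Since $x-x'$ is independent of $M$, the event that $x\ne x'$, $M$ is invertible and $v$ is $s$-structured has probability at most $\Delta_s(\Gamma)$.

Finally, fix $M,x,x'$ such that $v$ is not $s$-structured. Call $J\subseteq W$ \emph{dissociated} if $\sum_{j\in J}\sigma_jv_j\ne0$ for every nonzero $\sigma\in\{-1,0,1\}^J$, and take a maximal such set. By maximality, every coordinate of $v$ is a $\{-1,0,1\}$-combination of $(v_j)_{j\in J}$. Hence $|J|>s$ and $|J\setminus S|\ge|S|$. Given $y'$ and the coordinates of $y$ outside $J\setminus S$, at most one value of $y_{J\setminus S}$ solves $\langle v,y-y'\rangle=0$. This case therefore contributes at most $2^{-|S|}$, and $2\cdot2^{-|S|}\le2^{2-s/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Insert Lemma~\ref{lem:decouple} into Proposition~\ref{prop:schur}, and use $\E\,\Theta\le(\E\,\Theta^4)^{1/4}$.
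\end{proof}

\section{Fourier comparison}\label{sec:fourier}
This section concerns independent entries only. Its main result is a special case of \cite[Theorem~1.1]{Polavarapu}; the version for random signs is in \cite{HKSS}. We give a complete proof.

\begin{theorem}\label{thm:corank}
Let $0<t\le1/2$. Let $H$ be an $h\times h$ matrix with independent entries, each equal to $1$, $-1$, $0$ with probabilities $t/2$, $t/2$, $1-t$. There is $c_{\ref{thm:corank}}=c_{\ref{thm:corank}}(t)>0$ such that, for $h$ large in terms of $t$,
\[
 \PP(\corank H=k)\le e^{-c_{\ref{thm:corank}}kh}\qquad\text{for every }k\ge1.
\]
\end{theorem}

\subsection{The probability of a subspace}
For a random vector $X\in\Z^h$, write $\phi_X(\theta):=\E e^{i\langle\theta,X\rangle}$. For a subspace $V\subseteq\R^h$, let $\Lambda$ be the closure of the image of $V^\perp$ in the torus $(\R/2\pi\Z)^h$, and let $d\theta$ be the Haar probability measure of this compact group. For $x\in\Z^h$, the character $e^{i\langle\theta,x\rangle}$ is trivial on $\Lambda$ exactly when $x\in V$. Orthogonality of characters gives
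\begin{equation}\label{eq:inversion}
 \PP(X\in y+V)=\int_\Lambda e^{-i\langle\theta,y\rangle}\phi_X(\theta)\,d\theta\qquad(y\in\Z^h).
\end{equation}
A translate of $V$ either misses $\Z^h$ or has the form $y+V$ with $y\in\Z^h$. Taking absolute values in \eqref{eq:inversion}, we obtain the following familiar comparison.

\begin{lemma}\label{lem:compare}
Let $X,X'$ be random vectors in $\Z^h$ with $|\phi_X|\le\phi_{X'}$ everywhere. Then $\PP(X\in y+V)\le\PP(X'\in V)$ for every subspace $V$ and every $y\in\R^h$.
\end{lemma}

For $t\ge0$, let $Y_t\in\Z^h$ have independent coordinates, each the difference of two independent Poisson variables of mean $t/2$. Then
\[
 \phi_{Y_t}=e^{-tg},\qquad g(\theta):=\sum_{j=1}^h(1-\cos\theta_j).
\]
Put $\rho_t(V):=\PP(Y_t\in V)$. The next lemma takes the place of \cite[Proposition~2.1]{HKSS}.

\begin{lemma}\label{lem:monotone}
If $V\subseteq\R^h$ has codimension $k$, then $(1+2t)^{k/2}\rho_t(V)$ is nonincreasing in $t\ge0$.
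\end{lemma}

\begin{proof}
By \eqref{eq:inversion}, $\rho_t:=\rho_t(V)=\int_\Lambda e^{-tg}$, and so $\rho_t'=-\int_\Lambda ge^{-tg}$. For $a\in V^\perp$, the measure on $\Lambda$ is invariant under translation by all real multiples of $a$. Hence the directional derivative $\partial_a(e^{-tg}\partial_ag)$ has integral zero, that is,
\begin{equation}\label{eq:parts}
 \int_\Lambda(\partial_a^2g)\,e^{-tg}=t\int_\Lambda(\partial_ag)^2\,e^{-tg}.
\end{equation}
Let $a$ run over an orthonormal basis of $V^\perp$. The numbers $\mu_j:=\sum_aa_j^2$ lie in $[0,1]$ and have sum $k$. Therefore
\[
 \sum_a\partial_a^2g=\sum_j\mu_j\cos\theta_j\ge k-g,
 \qquad
 \sum_a(\partial_ag)^2\le\|\nabla g\|_2^2=\sum_j\sin^2\theta_j\le2g.
\]
Summing \eqref{eq:parts} over $a$ gives $k\rho_t+\rho_t'\le-2t\rho_t'$. Thus $k\rho_t+(1+2t)\rho_t'\le0$, which is the assertion.
\end{proof}

\subsection{The corank bound}
We now apply the spanning argument of \cite{KKS}, as presented in \cite{TV06,HKSS}.

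\begin{proof}[Proof of Theorem~\ref{thm:corank}]
Let $X_1,\dots,X_h$ be the rows of $H$. For a subspace $V$, write $\nu(V):=\PP(X_1\in V)$ and $\rho(V):=\rho_{t/2}(V)$. An entry of $H$ has characteristic function $1-t(1-\cos\theta)\in[0,e^{-t(1-\cos\theta)}]$, so $\nu(V)\le\rho_t(V)$ by Lemma~\ref{lem:compare}. Define $a>0$ by $e^{2a}=(1+2t)/(1+t)$, and note that $e^{2a}\le1+t$. Apply Lemma~\ref{lem:monotone} on $[t/2,t]$ and on $[0,t/2]$. For $V$ of codimension $k$ we get
\begin{equation}\label{eq:gain}
 \nu(V)\le e^{-ak}\rho(V),\qquad\rho(V)\le e^{-ak}.
\end{equation}
Choose $\gamma\in(0,1/2)$, depending only on $a$, so that $\ell:=\lfloor\gamma h\rfloor$ satisfies $\binom h{\le\ell}\le e^{ah/4}$. Call $V$ \emph{thin} if $\nu(V)\le e^{-a\ell/2}$, and \emph{thick} otherwise. Let $V_H$ be the row space of $H$, and fix $k\ge1$.

If $V_H$ is thin and has codimension $k$, then some $h-k$ rows span a thin space which contains the other $k$ rows. This has probability at most $h^ke^{-a\ell k/2}$.

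Now let $V$ be thick of codimension $k$. By \eqref{eq:gain}, $k<\ell$ and $\rho(V)>e^{-a\ell/2}$. Let $Y^1,\dots,Y^{h-\ell}$ be independent copies of $Y_{t/2}$, independent of $H$. A span of fewer than $h-\ell$ vectors has $\rho$-measure at most $e^{-a\ell}\le e^{-a\ell/2}\rho(V)$. Revealing the $Y^j$ one at a time, we see that they lie in $V$ and are linearly independent with probability at least
\[
 \bigl((1-e^{-a\ell/2})\rho(V)\bigr)^{h-\ell}\ge\tfrac12\rho(V)^{h-\ell}.
\]
If this happens and $V_H=V$, then some $\ell-k$ rows of $H$ complete the $Y^j$ to a basis of $V$. The remaining rows, of which there are at least $h-\ell$, lie in $V$. With $V^*:=\Span(Y^1,\dots,Y^{h-\ell},X_1,\dots,X_{\ell-k})$, it follows that
\[
 \tfrac12\rho(V)^{h-\ell}\,\PP(V_H=V)\le\binom h{\ell-k}\,\PP(V^*=V)\,\nu(V)^{h-\ell}.
\]
By \eqref{eq:gain} and the choice of $\ell$, this gives $\PP(V_H=V)\le2e^{ah/4-akh/2}\,\PP(V^*=V)$. The events $\{V^*=V\}$ are disjoint. Summing over $V$ and adding the thin case,
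\[
 \PP(\corank H=k)\le\bigl(he^{-a\ell/2}\bigr)^k+2e^{-akh/4}\le e^{-a\gamma kh/4}
\]
for $h$ large in terms of $t$.
\end{proof}

\section{Counting structured solutions}\label{sec:count}

\begin{theorem}\label{thm:count}
For every $q\in(0,1]$ there are $\varepsilon\in(0,1)$ and $c_{\ref{thm:count}}>0$, depending only on $q$, such that, for $w$ large in terms of $q$,
\[
 \E\,\Delta_{\lfloor\varepsilon w\rfloor}(G(w,q))\le e^{-c_{\ref{thm:count}}w}.
\]
\end{theorem}

Fix a graph $\Gamma$ on $[w]$, a symmetric matrix $F$, a vector $u\ne0$ and an integer $s\le w/10$. Write
\[
 M:=F+B_\Gamma,\qquad N:=w\,3^s,
\]
and put $v:=M^{-1}u$ when $M$ is invertible. We will bound the probability that $v$ is $s$-structured by an expression that does not involve $F$ or $u$, and only then average over $\Gamma$.

\subsection{The candidate sets}
For $J\subseteq[w]$ with $|J|\le s$, let $\mathcal L_J$ be the list of all equations
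\[
 z_i=\sum_{j\in J}\sigma_jz_j\qquad\bigl(i\in[w],\ \sigma\in\{-1,0,1\}^J\bigr)
\]
in the unknown $z\in\R^w$. It has at most $N$ members. For $I\subseteq[w]$, let
\[
 E_I:=\{z\in\R^w:(Mz)_I=u_I\}.
\]
Call $z\in E_I$ a \emph{candidate} if some subfamily of $\mathcal L_J$ has $z$ as its only solution in $E_I$. Let $\mathcal C_{I,J}$ be the set of candidates. It is finite, and it depends on $M$ only through the rows indexed by $I$.

\begin{lemma}\label{lem:candidates}
\leavevmode
\begin{enumerate}
\item[(a)] If $M$ is invertible and $v$ is $s$-structured, then $v\in\mathcal C_{I,J}$ for some $I,J$ with $|I|\le2s$, $|J|\le s$ and $M_I$ invertible.
\item[(b)] An affine subspace of $E_I$ of dimension $k$ contains at most $N^k$ points of $\mathcal C_{I,J}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $J$ from the definition of a structured vector. Let $L$ be the solution space of all the equations in $\mathcal L_J$ that $v$ satisfies. A point of $L$ is determined by its coordinates in $J$, so $\dim L\le s$. Since $M$ is injective, there is a set $I_0$ of at most $s$ indices such that $z\mapsto(Mz)_{I_0}$ is injective on $L$. Lemma~\ref{lem:principal}(b) enlarges $I_0$ to a set $I$ with $|I|\le2s$ and $M_I$ invertible. Then $L\cap E_I=\{v\}$.

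(b) Let $z$ be a candidate in the given subspace. The equations from $\mathcal L_J$ that $z$ satisfies cut this subspace down to $\{z\}$. Choosing them one at a time so that the dimension drops at each step, we find $k$ equations that already do so. There are at most $N^k$ sequences of $k$ equations, and each determines at most one point in this way.
\end{proof}

\subsection{The union bound}
For each $I$ with $|I|\le2s$, fix disjoint sets $W_1,W_2\subseteq[w]\setminus I$ of size $h:=\lfloor(w-|I|)/2\rfloor$, chosen in terms of $I$ alone. At most one index lies outside $I\cup W_1\cup W_2$. Let $H^I$ be a $W_1\times W_2$ matrix with independent entries, independent of $\xi$ given $\Gamma$, defined as follows. The entry $(i,j)$ is zero if $ij\notin\Gamma$. Otherwise it equals $1$, $-1$, $0$ with probabilities $1/8$, $1/8$, $3/4$. For an arbitrary set $I$ and $j\in I$, let $d_I(j)$ be the number of neighbours of $j$ in $\Gamma$ outside $I$.

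\begin{proposition}\label{prop:union}
With $\Gamma$ fixed,
\begin{equation}\label{eq:union}
 \Delta_s(\Gamma)\le\sum_{|I|\le4s+2}\ \sum_{j\in I}2^{-d_I(j)}
 +\binom w{\le s}\sum_{|I|\le2s}\ \sum_{k\ge1}N^{2k+1}\,\PP(\corank H^I=k).
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $M$ is invertible and $v$ has at most $2s+1$ nonzero coordinates. By Lemma~\ref{lem:principal}(b), $v$ is supported on a set $I$ with $|I|\le4s+2$ and $M_I$ invertible. Fix $I$ and reveal $M_I$. If it is invertible, the only possible solution supported on $I$ is $z:=M_I^{-1}u_I$. Since $u\ne0$, we may assume that $z_j\ne0$ for some $j\in I$. Reveal all the variables except those on the edges from $j$ to $[w]\setminus I$. For each neighbour $i\notin I$ of $j$, the equation $(Mz)_i=u_i$ now allows at most one value of $\xi_{ij}$. So $Mz=u$ has conditional probability at most $2^{-d_I(j)}$. This accounts for the first sum.

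Suppose next that $v$ is $s$-structured and has more than $2s+1$ nonzero coordinates. By Lemma~\ref{lem:candidates}(a), for some $|I|\le2s$ and $|J|\le s$ the matrix $M_I$ is invertible and $v$ belongs to
\[
 \mathcal C^*:=\{z\in\mathcal C_{I,J}:z_{W_1\cup W_2}\ne0\}.
\]
Fix $I$ and $J$, and write $H:=H^I$. Reveal all the variables except those in the block $D:=(B_\Gamma)_{W_1\times W_2}$. This determines the rows of $M$ in $I$, and hence $\mathcal C^*$. We may assume that $M_I$ is invertible.

For a fixed $z\in\mathcal C^*$, the equation $Mz=u$ prescribes both $Dz_{W_2}$ and $D^Tz_{W_1}$. The entries of $D$ on edges of $\Gamma$ have characteristic function of modulus
\[
 \sqrt{1-\tfrac12(1-\cos\theta)}\le1-\tfrac14(1-\cos\theta),
\]
and the right side is the characteristic function of the corresponding entry of $H$. The other entries vanish in both matrices. Lemma~\ref{lem:compare}, applied in $\Z^{W_1\times W_2}$, gives
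\[
 \PP_D(Mz=u)\le\PP\bigl(Hz_{W_2}=0,\ H^Tz_{W_1}=0\bigr).
\]
Let $K:=\ker H^T\times\ker H\subseteq\R^{W_1\cup W_2}$. Summing over $z$, we obtain
\begin{equation}\label{eq:firstmoment}
 \PP_D(Mz=u\text{ for some }z\in\mathcal C^*)\le\E_H\bigl|\{z\in\mathcal C^*:z_{W_1\cup W_2}\in K\}\bigr|.
\end{equation}

Let $k:=\corank H$, so that $\dim K=2k$. If $k=0$, the set on the right of \eqref{eq:firstmoment} is empty. For $k\ge1$, note that a point of $E_I$ is determined by its coordinates outside $I$, because $M_I$ is invertible. Hence the affine space $\{z\in E_I:z_{W_1\cup W_2}\in K\}$ has dimension at most $2k+1$. By Lemma~\ref{lem:candidates}(b), it contains at most $N^{2k+1}$ candidates. Summing over $I$ and $J$ gives the second term of \eqref{eq:union}. Neither term depends on $F$ or $u$, so we may take the supremum over them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
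Let $\Gamma$ have law $G(w,q)$. Then $\E\,2^{-d_I(j)}=(1-q/2)^{w-|I|}$. After averaging over $\Gamma$, the entries of $H^I$ are independent and have the law of Theorem~\ref{thm:corank} with $t=q/4$. Put
\[
 a:=\min\{q/4,\ c_{\ref{thm:corank}}(q/4)/3\}.
\]
Choose $\varepsilon\in(0,1/10)$ so small that, for $s:=\lfloor\varepsilon w\rfloor$ and large $w$,
\[
 4s+2\le w/2,\qquad\binom w{\le4s+2}\le e^{aw/8},\qquad N^3\le e^{aw/2}.
\]
Every $H^I$ has size $h\ge w/3$. Taking expectations in \eqref{eq:union} and using $N^{2k+1}\le N^{3k}$, we find
\[
 \E\,\Delta_s(\Gamma)\le e^{aw/8}\,we^{-aw}+e^{aw/4}\sum_{k\ge1}e^{akw/2}e^{-akw}\le e^{-aw/5}
\]
for large $w$.
\end{proof}

\section{Proof of the main theorem}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta$ and $q$ be the constants of Theorem~\ref{thm:product}, and let $\varepsilon$ be given by Theorem~\ref{thm:count} for this $q$. All three depend only on $\lambda$. In Theorem~\ref{thm:reduction}, take $s=\lfloor\varepsilon w\rfloor$. Since $w\ge qm/3\ge q\delta n/4$, there is $c=c(\lambda)>0$ such that
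\[
 2^{2-s/2}+\E\,\Delta_s(G(w,q))\le2^{2-s/2}+e^{-c_{\ref{thm:count}}w}\le e^{-4cn}
\]
for every $w$ in the range of the maximum. Hence
\[
 \PP(A_n\text{ is singular})\le e^{-c_{\ref{thm:reduction}}n}+e^{n^{3/4}-cn}.
\]
The theorem follows with $c_{\ref{thm:main}}:=\frac12\min\{c_{\ref{thm:reduction}},c\}$.
\end{proof}

The proof applies unchanged to $A_n-z\,\mathrm{Id}$ for any fixed real $z\ne d$. Its nonzero kernel vectors are again nonconstant, the matrices in Lemma~\ref{lem:crude} change only on the diagonal, and the shift is absorbed into $F$. So every such $z$ is an eigenvalue of $A_n$ with probability at most $e^{-c_{\ref{thm:main}}n}$.

\appendix
\section{Two standard lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Conditioned on being $d$-regular, $G(n,p)$ has the law of $G$. So it suffices to show that it is $d$-regular with probability at least $n^{-n-2}$. Its number of edges is binomial with integer mean $nd/2$. This value is therefore a mode, and has probability at least $n^{-2}$. Given this value, the graph is uniform among those with $nd/2$ edges, and there are at most $n^n$ degree sequences. We claim that the constant sequence has the most realizations.

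Suppose that a sequence has $d_x\ge d_y+2$. Group its realizations according to the edges that avoid $\{x,y\}$, the status of $xy$, the common neighbours of $x$ and $y$, and the set $S$ of other vertices adjacent to exactly one of $x,y$. A group has $\binom{|S|}{j}$ members, where $j$ is the number of neighbours of $x$ in $S$ and $2j-|S|=d_x-d_y\ge2$. The same data give $\binom{|S|}{j-1}\ge\binom{|S|}{j}$ realizations of the sequence in which $d_x,d_y$ are replaced by $d_x-1,d_y+1$. This replacement lowers the sum of the squared degrees, so repeating it leads to the constant sequence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:principal}]
(a) Let $X$ be the submatrix formed by the rows in $Z$, and write $M=CX$. Restricting to the columns in $Z$ and using symmetry gives $X^T=CM_Z$. Since $X$ has rank $|Z|$, the matrix $M_Z$ is invertible. Thus $M=X^TM_Z^{-1}X$, which contains the stated formula.

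(b) Let $K:=\ker M_{I_0}$, with its vectors extended by zero. The space $MK$ has dimension $\dim K$, and its vectors vanish on $I_0$. So there is a set $I_1$ of $\dim K$ indices, disjoint from $I_0$, such that $z\mapsto(Mz)_{I_1}$ is a bijection from $K$ to $\R^{I_1}$. Put $I:=I_0\cup I_1$, and suppose that $x$ is supported on $I$ and $(Mx)_I=0$. For every $z\in K$,
\[
 0=\langle z,Mx\rangle=\langle Mz,x\rangle=\langle(Mz)_{I_1},x_{I_1}\rangle.
\]
Hence $x_{I_1}=0$, and so $x\in K$. Now $(Mx)_{I_1}=0$ forces $x=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CJMS}
Campos, M., Jenssen, M., Michelen, M., and Sahasrabudhe, J. The singularity probability of a random symmetric matrix is exponentially small. \emph{J. Amer. Math. Soc.} \textbf{38} (2025), 179--224.

\bibitem{CMMM}
Campos, M., Mattos, L., Morris, R., and Morrison, N. On the singularity of random symmetric matrices. \emph{Duke Math. J.} \textbf{170} (2021), 881--907.

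\bibitem{Cook}
Cook, N. A. On the singularity of adjacency matrices for random regular digraphs. \emph{Probab. Theory Related Fields} \textbf{167} (2017), 143--200.

\bibitem{CTV}
Costello, K. P., Tao, T., and Vu, V. Random symmetric matrices are almost surely nonsingular. \emph{Duke Math. J.} \textbf{135} (2006), 395--413.

\bibitem{FJ}
Ferber, A. and Jain, V. Singularity of random symmetric matrices---a combinatorial approach to improved bounds. \emph{Forum Math. Sigma} \textbf{7} (2019), e22.

\bibitem{Huang}
Huang, J. Invertibility of adjacency matrices for random $d$-regular graphs. \emph{Duke Math. J.} \textbf{170} (2021), 3977--4032.

\bibitem{HKSS}
Hunter, Z., Kwan, M., Sauermann, L., and Sawhney, M. On random matrices with large corank. \emph{Int. Math. Res. Not.} \textbf{2026}(12). arXiv:2510.12933.

\bibitem{IMMPTZ}
Isaev, M., Makai, T., McKay, B., Pra{\l}at, P., Tan, J., and Zhukovskii, M. Canonical labelling of random regular graphs. Preprint (2026), arXiv:2602.17567.

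\bibitem{JSS}
Jain, V., Sah, A., and Sawhney, M. The smallest singular value of dense random regular digraphs. \emph{Int. Math. Res. Not.} \textbf{2022}(24), 19300--19334.

\bibitem{KKS}
Kahn, J., Koml\'os, J., and Szemer\'edi, E. On the probability that a random $\pm1$-matrix is singular. \emph{J. Amer. Math. Soc.} \textbf{8} (1995), 223--240.

\bibitem{LYY}
Liang, H., Yu, K., and Yu, T. Exponential singularity and rank bounds for random symmetric matrices. Preprint (2026), arXiv:2610.39424.

\bibitem{LLTTY}
Litvak, A. E., Lytova, A., Tikhomirov, K., Tomczak-Jaegermann, N., and Youssef, P. Adjacency matrices of random digraphs: singularity and anti-concentration. \emph{J. Math. Anal. Appl.} \textbf{445} (2017), 1447--1491.

\bibitem{McKay}
McKay, B. D. Subgraphs of random graphs with specified degrees. \emph{Congr. Numer.} \textbf{33} (1981), 213--223.

\bibitem{Meszaros}
M\'esz\'aros, A. The distribution of sandpile groups of random regular graphs. \emph{Trans. Amer. Math. Soc.} \textbf{373} (2020), 6529--6594.

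\bibitem{Polavarapu}
Polavarapu, A. R. Exponential rank bounds for random matrices. Preprint (2026), arXiv:2606.25204.

\bibitem{RV}
Rudelson, M. and Vershynin, R. The Littlewood--Offord problem and invertibility of random matrices. \emph{Adv. Math.} \textbf{218} (2008), 600--633.

\bibitem{SWYY}
Song, Z., Wang, H., Yin, S., and Yu, K. The singularity probability of dense random regular graphs. Preprint (2026), arXiv:2610.09380.

\bibitem{TV06}
Tao, T. and Vu, V. On random $\pm1$ matrices: singularity and determinant. \emph{Random Structures Algorithms} \textbf{28} (2006), 1--23.

\bibitem{TV09}
Tao, T. and Vu, V. Inverse Littlewood--Offord theorems and the condition number of random discrete matrices. \emph{Ann. of Math.} \textbf{169} (2009), 595--632.

\bibitem{Tikhomirov}
Tikhomirov, K. Singularity of random Bernoulli matrices. \emph{Ann. of Math.} \textbf{191} (2020), 593--634.

\end{thebibliography}

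\end{document}
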